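\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\lambar}{\overline{\Lambda}}
\newcommand{\veps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\dto}{\downarrow}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}

\begin{document}

\title{\bf A Short Proof that Trimmed and Untrimmed L\'evy Processes Converge Together at $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delete from a L\'evy process $X_t$ its $r$ largest positive and $s$ largest negative jumps up to time $t$, or else its $r$ jumps of largest modulus. Fan proved that the resulting process, centered and normed, converges in distribution as $t\dto0$ if and only if $X_t$ does. We give a short proof, which covers stable, normal and degenerate limits and needs no condition on the L\'evy measure or the norming function. The main step shows that if the trimmed marginals of two L\'evy processes are all of one common type, then the processes agree up to scale and drift.
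\end{abstract}

\section{Introduction and Main Result}

Consider a L\'evy process $(X_t)_{t\ge0}$ on $\R$ with triplet $(\gamma,\sigma^2,\Pi)$, so that
\[
\log Ee^{\rmi\theta X_t}=t\Big(\rmi\theta\gamma-\tfrac12\sigma^2\theta^2+\int\big(e^{\rmi\theta y}-1-\rmi\theta y\mathbf 1_{\{|y|\le1\}}\big)\Pi(\rmd y)\Big).
\]
For $x>0$ put $\pibar^+(x)=\Pi((x,\infty))$, $\pibar^-(x)=\Pi((-\infty,-x))$ and $\pibar=\pibar^++\pibar^-$. The same notation is used for other L\'evy measures.

Among the jumps of $X$ in $(0,t]$, let $\Delta X_t^{(i)}$ be the $i$th largest positive one, $\Delta X_t^{(j),-}$ the magnitude of the $j$th largest negative one, and $\wt{\Delta X}_t^{(i)}$ the one with the $i$th largest modulus. If there are too few jumps, the missing ones count as $0$. For $r,s\in\N_0=\{0,1,2,\dots\}$, \emph{asymmetrical} and \emph{modulus} trimming produce
\begin{equation}\label{trims}
{}^{(r,s)}X_t=X_t-\sum_{i=1}^r\Delta X_t^{(i)}+\sum_{j=1}^s\Delta X_t^{(j),-}
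\quad\text{and}\quad
{}^{(r)}\wt X_t=X_t-\sum_{i=1}^r\wt{\Delta X}_t^{(i)} .
\end{equation}
We rank jumps of equal modulus by their time of occurrence. Given the jump sizes, the jump times are independent and uniform, so this yields the same law as the uniformly random ranking of Buchmann, Fan and Maller \cite{bfm}.

For random walks, the question whether convergence of a trimmed sum forces convergence of the full sum goes back to Maller \cite{maller} and Mori \cite{mori}, who dealt with normal limits. Kesten \cite{kesten} answered it in general. For L\'evy processes at small times, Fan treated tightness and normal or degenerate limits in \cite{fanN}, and all remaining limits in \cite{fanS}. The theorem below is Fan's, without the hypotheses in \cite{fanS} that $\pibar^\pm(0+)=\infty$ and that $b_t$ is nondecreasing. Our contribution is the proof. Limits in distribution are always understood to be a.s.\ finite.

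\begin{theorem}\label{main}
Let $r,s\in\N_0$, and let $a_t\in\R$ and $b_t>0$ be nonrandom. As $t\dto0$, the following are equivalent:
\begin{align}
S_t&:=(X_t-a_t)/b_t\quad\text{converges in distribution;}\label{full}\\
{}^{(r,s)}S_t&:=({}^{(r,s)}X_t-a_t)/b_t\quad\text{converges in distribution;}\label{asy}\\
{}^{(r)}\wt S_t&:=({}^{(r)}\wt X_t-a_t)/b_t\quad\text{converges in distribution.}\label{mod}
\end{align}
The limits are then $Y_1$, ${}^{(r,s)}Y_1$ and ${}^{(r)}\wt Y_1$, where the L\'evy process $Y$ is deterministic or stable of index $\alpha\in(0,2]$. If one of the three limits is normal or degenerate, then all three coincide.
\end{theorem}

The difficulty is to deduce \eqref{full} from \eqref{asy} or \eqref{mod}. Following Kesten, the proof in \cite{fanS} bounds the far tails of the trimmed variable, uniformly for small $t$, and extracts from these bounds the regular variation and tail balance of $\Pi$. It relies on \cite{fanN}, on the representation formulae of \cite{bfm}, on the analytic criteria for the Feller class and for domains of attraction, and on a smoothing of $\Pi$. We use none of these.

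We pass to subsequential limits first. Such a limit is a L\'evy process $Y$, and its trimmed value at \emph{every} time $c$ is an affine image in law of the limit in \eqref{asy} or \eqref{mod}. As $c\dto0$, these trimmed values reveal the Gaussian coefficient and L\'evy measure of $Y$. Two subsequential limits therefore differ only by scale and drift, and a comparison at $c=1$ shows that they are equal. The only tail estimate required concerns one fixed process at one fixed level.

Several ingredients have precedents. Proving tightness and then identifying subsequential limits is the plan used for normal limits in \cite{mori,fanN}. The idea that the largest surviving jump governs the tail is central to \cite{kesten,fanS}, and the integral in \eqref{tailsign} below has a counterpart in \cite{fanS}. Continuity of trimming in the Skorokhod topology is studied by Buchmann, Ipsen and Maller \cite{bim}, who derive the forward direction from it. The separation of small and large jumps in Lemma \ref{small} is the usual method for small time expansions; see \cite{rw,fh}.

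\begin{remark}
The proof uses only that $ct\dto0$ whenever $t\dto0$, for fixed $c>0$. It therefore also gives Theorem \ref{main} for $t\to\infty$.
\end{remark}

\section{Preliminary Results}

Fix one of the two trimming schemes. In the modulus scheme set $s=r$, and in both put $q=r+s$. For a c\`adl\`ag path $f$, let $T_c(f)$ be $f(c)$ trimmed as in \eqref{trims}. Rescale $X$ by
\[
X^t_u=(X_{tu}-ua_t)/b_t,\qquad u\ge0 .
\]
This is a L\'evy process with $X_1^t=S_t$ and L\'evy tail $x\mapsto t\pibar(xb_t)$. The variable in \eqref{asy} or \eqref{mod} is $R_t:=T_1(X^t)$. Since $T_c$ commutes with multiplying by a nonnegative constant and with adding a drift,
\begin{equation}\label{scale}
T_c(X^t)=\frac{a_{ct}-ca_t}{b_t}+\frac{b_{ct}}{b_t}\,R_{ct},\qquad c>0 .
\end{equation}
Below, $Y$ denotes a L\'evy process with Gaussian coefficient $\tau^2$, where $\tau\ge0$, and L\'evy measure $\Lambda$. Primed symbols refer to a second such process $Y'$.

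A rule for ties need not survive passage to a limit, so we make two definitions. A \emph{trimmed value} of $f$ at $c$ is a number obtained like $T_c(f)$, but with jumps of equal modulus ranked in any order. A \emph{trimming of $Y_c$} is a random variable, defined jointly with a copy of $Y$, which is a.s.\ a trimmed value of that copy at $c$. In the asymmetrical scheme ties have no effect, and if $\lambar$ is continuous they a.s.\ do not occur. In both cases $T_c(Y)$ is the only trimming of $Y_c$. Every trimmed value $z$ satisfies
\begin{equation}\label{maxjump}
|z-f(c)|\le q\max_{u\le c}|\Delta f(u)| .
\end{equation}

\subsection{Tightness}

\begin{lemma}\label{insert}
For $\delta>0$ let $p(\delta)=\min_{0\le j\le q+1}e^{-\delta}\delta^j/j!$. If $\lambar(x)\ge2\delta$, then
\[
P\big(|T_1(Y)-a|>x/2\big)\ge p(\delta)\quad\text{for every }a\in\R .
\]
\end{lemma}

\begin{proof}
By symmetry, assume $\lambar^+(x)\ge\delta$. Choose a measure $\mu\le\Lambda$ on $(x,\infty)$ with mass $\delta$. In law, $Y$ is the sum of a L\'evy process $Y^0$ and an independent compound Poisson process with L\'evy measure $\mu$. With probability $e^{-\delta}\delta^j/j!$ the latter has $j$ jumps in $[0,1]$, and then $Y$ is distributed on $[0,1]$ as
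\[
Y^j=Y^0+\sum_{i=1}^j\xi_i\mathbf 1_{[U_i,1]} .
\]
Here $\xi_i$ has law $\mu/\delta$, $U_i$ is uniform on $[0,1]$, and all terms are independent.

Passing from $Y^r$ to $Y^{r+1}$ adds exactly one jump to those that survive trimming: either $\xi_{r+1}$, or the jump it displaces from the deleted ones. Since $Y^r$ already has $r$ jumps above $x$, this jump has modulus above $x$ in either case. So $|T_1(Y^{r+1})-T_1(Y^r)|>x$ a.s., and one of these two values is farther than $x/2$ from $a$. The required probability is thus at least
\[
p(\delta)\sum_{j=r}^{r+1}P\big(|T_1(Y^j)-a|>x/2\big)\ge p(\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{tight}
If $R_t\todr W$ as $t\dto0$, then $(S_{t_n})$ is tight for every sequence $t_n\dto0$. If $W$ is constant, then $S_t\todr W$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $x$ so large that $P(|W|\ge x/2)<p(\delta)$. For small $t$ we have $P(|R_t|>x/2)<p(\delta)$, so Lemma \ref{insert} applied to $X^t$ gives $t\pibar(xb_t)<2\delta$. By \eqref{maxjump},
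\[
P(|S_t-R_t|>qx)\le t\pibar(xb_t)<2\delta ,
\]
and tightness follows. If $W=a$ is constant, the same argument with $R_t-a$ works for every $x>0$. Then $S_t-R_t\to0$ in probability.
\end{proof}

\subsection{Limits of Trimmed Processes}

We use a classical theorem of Skorokhod \cite{skor}; see \cite[Theorem 15.17]{kal} and \cite[Lemma 7.8]{sato}. \emph{If $Y^n$ are L\'evy processes and $Y_1^n$ converges in distribution, then the limit is $Y_1$ for a L\'evy process $Y$, unique in law, and $Y^n\todr Y$ in the $J_1$ topology of $D[0,c]$ for every $c>0$.}

\begin{lemma}\label{limit}
Let $Y^n$ and $Y$ be L\'evy processes with $Y_1^n\todr Y_1$, and let $c>0$. Then $(T_c(Y^n))$ is tight, and each of its subsequential limits has the law of a trimming of $Y_c$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem and \eqref{maxjump}, the pairs $(Y^n,T_c(Y^n))$ are tight in $D[0,c]\times\R$. By the portmanteau theorem, it suffices to show that
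\[
\{(f,z): z\text{ is a trimmed value of $f$ at }c\}
\]
is closed. Let $(f_n,z_n)$ lie in this set and converge to $(f,z)$. Time changes of $[0,c]$ do not alter trimmed values, so we may assume that $f_n\to f$ uniformly. Then also $\Delta f_n\to\Delta f$ uniformly. The ranked positive and negative jumps therefore converge, which settles the asymmetrical scheme.

In the modulus scheme, let $u_{n,1},\dots,u_{n,r}$ be the distinct times of the jumps deleted to form $z_n$, padded with continuity points of $f_n$ if necessary. Only finitely many jumps of $f$ exceed any positive level in modulus. So along a subsequence, for each $i$, either $u_{n,i}$ is a fixed jump time of $f$ or $\Delta f(u_{n,i})\to0$. If $I$ is the set of these fixed times, then $z=f(c)-\sum_{u\in I}\Delta f(u)$. A jump time $v\notin I$ of $f$ eventually differs from all the $u_{n,i}$, so $|\Delta f(v)|\le\lim_n|\Delta f(u_{n,i})|$ for every $i$. Hence no jump outside $I$ is larger in modulus than a jump in $I$, and there is no jump outside $I$ if $|I|<r$. Thus $z$ is a trimmed value of $f$.
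\end{proof}

\subsection{A Fixed Process at Small Times}

\begin{lemma}\label{small}
For each $c>0$ let $Z_c$ be a trimming of $Y_c$. As $c\dto0$,
\begin{equation}\label{gauss}
Z_c/\sqrt c\todr N(0,\tau^2),
\end{equation}
and the following limits hold at each $x>0$ where the right side is continuous. In the asymmetrical scheme,
\begin{equation}\label{tailasy}
\frac{P(Z_c>x)}{c^{r+1}}\to\frac{\lambar^+(x)^{r+1}}{(r+1)!},\qquad
\frac{P(-Z_c>x)}{c^{s+1}}\to\frac{\lambar^-(x)^{s+1}}{(s+1)!}.
\end{equation}
In the modulus scheme,
\begin{equation}\label{tailmod}
\frac{P(|Z_c|>x)}{c^{r+1}}\to\frac{\lambar(x)^{r+1}}{(r+1)!},
\end{equation}
and, provided $\lambar$ is continuous,
\begin{equation}\label{tailsign}
\frac{P(\pm Z_c>x)}{c^{r+1}}\to\frac1{r!}\int_{\{\pm y>x\}}\lambar(|y|)^r\Lambda(\rmd y).
\end{equation}
\end{lemma}

Each of \eqref{tailasy}--\eqref{tailsign} has the form $c^{-m}P(\phi(Z_c)>x)\to F(x)$, where $\phi(z)$ is $z$, $-z$ or $|z|$. We call $F$ a \emph{limit function} of $Y$. It is nonincreasing and right-continuous, and $F(\infty)=0$.

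\begin{proof}
Dominated convergence in the L\'evy--Khintchine formula gives $Y_c/\sqrt c\todr N(0,\tau^2)$. Also $c\lambar(\veps\sqrt c)\to0$ for every $\veps>0$, since $x^2\lambar(x)\to0$ as $x\dto0$. With \eqref{maxjump}, this proves \eqref{gauss}.

For the other limits, symmetry lets us take $m=r+1$ and $\phi(z)=z$ or $|z|$. Fix $\veps>0$, and let $J$ be the compound Poisson process formed by the jumps of $Y$ of modulus above $\veps$. Then $Ee^{\theta(Y_c-J_c)}=e^{c\psi(\theta)}$ for all real $\theta$ (\cite[Theorem 25.17]{sato}), where
\[
\psi(\theta)=\beta\theta+\tfrac12\tau^2\theta^2+\int_{|y|\le\veps}(e^{\theta y}-1-\theta y)\Lambda(\rmd y)\le Ce^{2\veps|\theta|}
\]
for constants $\beta$ and $C$ depending on $\veps$. For $c<1$, Markov's inequality with $\theta=\pm\log(1/c)/(2\veps)$ gives
\[
P\big(|Y_c-J_c|>2(q+2)\veps\big)\le2e^Cc^{q+2}.
\]
Let $V_c$ be the sum of those jumps of $J$ in $[0,c]$ that are not deleted in forming $Z_c$. Then $|Z_c-V_c|\le|Y_c-J_c|+q\veps$, so with $\eta=(3q+4)\veps$,
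\begin{equation}\label{close}
P(|Z_c-V_c|>\eta)=O(c^{r+2}).
\end{equation}

The number $N$ of jumps of $J$ in $[0,c]$ is Poisson with mean $c\lambar(\veps)$, so $P(N>r+1)=O(c^{r+2})$. Let $y>\veps$. On $\{N\le r+1\}$, the event $\phi(V_c)>y$ occurs exactly when $N=r+1$ and
\begin{itemize}
\item in \eqref{tailasy}, all $r+1$ jumps exceed $y$;
\item in \eqref{tailmod}, all $r+1$ jumps exceed $y$ in modulus;
\item in \eqref{tailsign}, the jump of least modulus exceeds $y$.
\end{itemize}
Given $N$, the jumps are independent, and their law is $\Lambda$ restricted to $\{|\cdot|>\veps\}$ and normalised. So in each case this event has probability $e^{-c\lambar(\veps)}c^{r+1}F(y)$. For $x>\eta+\veps$, \eqref{close} now shows that the lower and upper limits of $c^{-(r+1)}P(\phi(Z_c)>x)$ lie between $F(x+\eta)$ and $F(x-\eta)$. Let $\veps\dto0$.
\end{proof}

\section{Proof of Theorem \ref{main}: Forward Direction}

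Suppose $S_t\todr Y_1$, with $Y$ a L\'evy process. If $Y_1$ is constant, then $Y$ is deterministic. Otherwise, fix $c>0$. We have $X^t_c\todr Y_c$, and $X^t_c$ is an increasing affine function of $S_{ct}$. By the convergence of types theorem, $Y_c$ has the same type as $Y_1$. As $c$ is arbitrary, $Y$ is stable. Thus $\Lambda$ is zero or has density $C_\pm|y|^{-1-\alpha}$ on the two half lines (\cite[Theorem 14.3]{sato}).

In all cases $\lambar$ is continuous, so $T_1(Y)$ is the only trimming of $Y_1$. Lemma \ref{limit} gives $R_t\todr T_1(Y)$. This proves \eqref{asy} and \eqref{mod}, with the stated limits. If $Y_1$ is normal or degenerate, then $Y$ has no jumps and $T_1(Y)=Y_1$.

\section{Proof of Theorem \ref{main}: Converse Direction}\label{sec:conv}

Suppose $R_t\todr W$. By Lemma \ref{tight} we may assume that $W$ is not constant. Let $\CCC$ be the class of L\'evy processes $Y$ such that, for every $c>0$, some trimming $Z_c$ of $Y_c$ satisfies
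\begin{equation}\label{class}
Z_c\eqdr A(c)+B(c)W\quad\text{for some }A(c)\in\R,\ B(c)\ge0 .
\end{equation}

\begin{lemma}\label{member}
If $t_n\dto0$ and $S_{t_n}\todr Y_1$, then $Y\in\CCC$.
\end{lemma}

\begin{proof}
Fix $c>0$. By \eqref{scale}, $T_c(X^{t_n})=A_n+B_nR_{ct_n}$ with nonrandom $A_n$ and $B_n>0$. The left side is tight by Lemma \ref{limit}, and $R_{ct_n}\todr W$. If $B_n\to\infty$ along a subsequence, then $R_{ct_n}+A_n/B_n\to0$ in probability along it, which would make $W$ constant. So $(B_n)$ is bounded, and hence so is $(A_n)$. Take a subsequence along which both converge, and apply Lemma \ref{limit}.
\end{proof}

\begin{lemma}\label{compare}
Let $Y,Y'\in\CCC$. After interchanging them if necessary, there is $k\in[0,1]$ such that $\tau'=k\tau$ and
\[
F'(x)=F(x/k),\qquad x>0,
\]
for every pair $F,F'$ of corresponding limit functions. Here $x/0=\infty$.
\end{lemma}

\begin{proof}
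After an interchange, $B'(c)\le B(c)$ along some sequence $c\dto0$. Put $k_c=B'(c)/B(c)$, with $0/0=0$, and pass to a subsequence along which $k_c\to k\in[0,1]$. Eliminating $W$ from \eqref{class} gives constants $d_c$ with
\[
Z'_c\eqdr k_cZ_c+d_c .
\]
Divide by $\sqrt c$ and take moduli of characteristic functions. By \eqref{gauss}, $\tau'=k\tau$. Also $Z_c$ and $Z_c'$ tend to $0$ in probability, so $d_c\to0$.

Now $\phi(k_cZ_c+d_c)$ is within $|d_c|$ of $k_c\phi(Z_c)$. So if $0<y<x/k$, then eventually
\[
P(\phi(Z'_c)>x)\le P(\phi(Z_c)>y),
\]
and the reverse inequality holds eventually if $y>x/k$. Divide by $c^m$, apply Lemma \ref{small}, and let $y\to x/k$ through continuity points of $F$. This gives $F'(x)=F(x/k)$ outside a countable set, and hence everywhere by right-continuity.
\end{proof}

\begin{lemma}\label{rigid}
Let $Y,Y'\in\CCC$. Then $T_1(Y)$ is the only trimming of $Y_1$. After interchanging $Y$ and $Y'$ if necessary, there are $k\in[0,1]$ and $d\in\R$ with
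\[
(Y'_u)_{u\ge0}\eqdr(kY_u+du)_{u\ge0}.
\]
\end{lemma}

\begin{proof}[Proof for asymmetrical trimming]
The first assertion always holds in this scheme. Lemma \ref{compare} and \eqref{tailasy} give $\tau'=k\tau$ and $\overline{\Lambda'}^{\,\pm}(x)=\lambar^\pm(x/k)$. So $Y'$ and $kY$ have the same Gaussian coefficient and L\'evy measure, and differ in law only by a drift.
\end{proof}

The modulus case of Lemma \ref{rigid} is proved in Section \ref{sec:mod}. The rest of the argument is common to both schemes.

\begin{proof}[Completion of the proof of Theorem \ref{main}]
By Lemma \ref{tight}, it suffices to show that any two subsequential limits $Y_1$ and $Y_1'$ of $S_t$ have the same law. The corresponding L\'evy processes belong to $\CCC$ by Lemma \ref{member}. Lemmas \ref{limit} and \ref{rigid} give $T_1(Y)\eqdr W\eqdr T_1(Y')$ and, after a possible interchange,
\[
W\eqdr T_1(Y')\eqdr kT_1(Y)+d\eqdr kW+d .
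\]
Iterate this identity. If $k<1$, it shows that $W$ is the constant $d/(1-k)$, which we excluded. So $k=1$, and then $W\eqdr W+nd$ for all $n$ forces $d=0$. Hence $Y'_1\eqdr Y_1$, and \eqref{full} holds.

It remains to check the last assertion of the theorem when $W$ is a nondegenerate normal variable. In that case standard Brownian motion belongs to $\CCC$. Apply Lemma \ref{rigid} to it and $Y$. Neither process is deterministic, so $k>0$. Thus $Y_1$ is normal, and the forward direction applies.
\end{proof}

\section{Ties and Signs in Modulus Trimming}\label{sec:mod}

\begin{proof}[Proof of Lemma \ref{rigid} for modulus trimming]
We first show that $\lambar$ is continuous for every $Y\in\CCC$. Assume $\Lambda\ne0$ and let $\lambda>0$. The process $(Y_{\lambda u})_{u\ge0}$ also belongs to $\CCC$, and its L\'evy tail is $\lambda\lambar$. By Lemma \ref{compare} and \eqref{tailmod}, one of $\lambar$ and $\lambda\lambar$ is obtained from the other by the substitution $x\mapsto x/k$. Here $k>0$, since neither function vanishes identically. So $\lambar$ and $\lambda\lambar$ have the same range. As $\lambda$ is arbitrary, that range contains $(0,\infty)$, and the monotone function $\lambar$ can have no jump. In particular, $T_1(Y)$ is the only trimming of $Y_1$, and \eqref{tailsign} applies to every member of $\CCC$.

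Now take $Y,Y'\in\CCC$ and $k$ as in Lemma \ref{compare}, and let $\Lambda''$ be the L\'evy measure of $kY$. The limit functions of $kY$ are $F(\cdot/k)$, so they equal those of $Y'$. By \eqref{tailmod}, $\Lambda'$ and $\Lambda''$ have the same continuous two-sided tail $H$. By \eqref{tailsign},
\[
H(|y|)^r\Lambda'(\rmd y)=H(|y|)^r\Lambda''(\rmd y).
\]
Since $H$ is continuous, the set $\{y:H(|y|)=0\}$ is null for both $\Lambda'$ and $\Lambda''$. Hence $\Lambda'=\Lambda''$. As $\tau'=k\tau$, the processes $Y'$ and $kY$ differ in law only by a drift.
\end{proof}

\end{document}
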